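\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CO}{{\mathcal O}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\divi}{div}

\begin{document}

\title[A Residue Proof of Xiao's Conjecture]{A Residue Proof of Xiao's Conjecture on Canonically Fibered Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
When the canonical map of a surface of general type and large geometric genus is composed with a pencil, the curves of the pencil have genus at most $5$, by a theorem of A. Beauville. G. Xiao conjectured that genus $5$ does not occur, and this is now known through work of Sun, of Chen, and of Benammar Ammar, Chen and Grieve. We give a short proof in which the residue theorem replaces the projective geometry of the fibers. It treats hyperelliptic, trigonal and nontrigonal fibrations at once.
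\end{abstract}

\maketitle

\section{Introduction}\label{SECINTRO}

\subsection{Statement of the Result}

Following \cite{C}, we say that a dominant rational map $f: X\dashrightarrow C$ is a {\em canonically fibered surface} if
\begin{enumerate}
\item[C1.] $X$ is a smooth projective surface of general type and $C$ is a smooth projective curve,
\item[C2.] the fibers of $f$ are connected, and
\item[C3.] the moving part of $|K_X|$ is the pullback of a base point free linear series of positive dimension on $C$.
\end{enumerate}
Its {\em relative genus} is the geometric genus of a general fiber. A. Beauville \cite{B} showed that the relative genus is at most $5$ once $p_g(X)$ is large enough. Relative genus $4$ occurs with $p_g(X)$ arbitrarily large \cite{L}, and G. Xiao \cite[Problem 6]{X2} predicted that this is the true limit.

\begin{conj}[Xiao]\label{CONJXIAO}
A canonically fibered surface of sufficiently large geometric genus has relative genus at most $4$.
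\end{conj}

In view of Beauville's theorem, the conjecture is a consequence of the following result, for which we give a new proof.

\begin{thm}\label{THMMAIN}
If $f: X\dashrightarrow C$ is a canonically fibered surface of relative genus $5$, then $C\cong\PP^1$ and $p_g(X)\le 84$.
\end{thm}

This contains the main theorem of X. Chen \cite[Theorem 1.2]{C}, which gives $p_g(X)\le 863$ for $C\cong \PP^1$.

The case of hyperelliptic fibers was settled by X.T. Sun \cite{S}. For the remaining case, Chen mapped $X$ to a $\PP^4$-bundle over $C$ and studied the quadrics through the image and its singularities. H. Benammar Ammar, X. Chen and N. Grieve \cite{BCG} pointed out that this argument overlooks trigonal curves, and they gave a corrected and simpler proof. They show that every fiber of the image is an integral curve which is an intersection of three quadrics or lies on a cubic scroll or a cubic cone. They then examine the three types in turn, using Harris's theorem on theta characteristics of singular curves, and rely on Sun for hyperelliptic fibers. Their stated bound is $p_g(X)\le 52$; the constants are compared in Remark \ref{REMBOUND}.

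We keep the numerical strategy of \cite{S} and \cite{BCG} and replace all of this geometry by a computation with Laurent series. No projective model is constructed, no singular fibers are classified, and no result of \cite{S}, \cite{C} or \cite{BCG} is assumed. Apart from textbook facts on curves and fibered surfaces, the proof uses only the Miyaoka--Yau inequality.

In \S\ref{SECBASIC} we reprove Xiao's description of the fixed part of $|K_X|$. The rest of the argument is outlined in \S\ref{SECOUTLINE}. The new step is in \S\ref{SECPOLES}, and Theorem \ref{THMMAIN} is deduced in \S\ref{SECNC}.

\subsection*{Convention}

Varieties are irreducible and defined over $\BC$. A divisor on a fibered surface is {\em vertical} if it is supported on fibers.

\section{Basic Setup}\label{SECBASIC}

The material of this section goes back to Beauville \cite{B} and Xiao \cite{X1}; compare \cite[\S 2]{C}. We include the proofs, which are short.

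Let $f$ be as in Theorem \ref{THMMAIN}. Resolve its indeterminacy and then contract the $(-1)$-curves in the fibers. This changes neither $p_g(X)$ nor the canonical map, so we may suppose that
\begin{enumerate}
\item[C4.] $f$ is a morphism whose general fiber $F$ has genus $5$, and $K_XE\ge 0$ for every vertical curve $E$;
\item[C5.] $K_X\sim f^*D+H+V$, where $h^0(D)=p_g(X)$, the divisors $H$ and $V$ are effective, $V$ is vertical, and $H$ has no vertical component.
\end{enumerate}
Note that $HF=K_XF=8$. Put $d=\deg D>0$. To treat all base curves together, set $\eps=1$ if $C\cong\PP^1$ and $\eps=0$ otherwise. Then
\begin{equation}\label{EPG}
p_g(X)=h^0(D)\le d+\eps,\qquad
\chi(\CO_X)\le p_g(X)+1-g(C)\le d+2\eps.
\end{equation}
Theorem \ref{THMMAIN} will therefore follow from the inequality $d\le 83\eps$.

The Miyaoka--Yau inequality \cite{M,Y} states that $K_X^2\le 9\chi(\CO_X)$ for every smooth projective surface of general type. Since $K_X^2\ge 8d+K_XH$ by C4 and C5, it gives
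\begin{equation}\label{EUPPER}
\boxed{K_XH\le d+18\eps.}
\end{equation}

\begin{thm}[Xiao]\label{THMFIXED}
If $f$ satisfies C1--C5 and $d>83\eps$, then $H=8\Gamma$ for a section $\Gamma$ of $f$.
\end{thm}

\begin{proof}
Write $H=\sum n_i\Gamma_i$ with distinct irreducible curves $\Gamma_i$, and let $k_i=\Gamma_iF\ge1$, so that $\sum k_in_i=8$. By C5 we have $K_X\Gamma_i\ge k_id+n_i\Gamma_i^2$. As $p_a(\Gamma_i)\ge g(C)$, adjunction gives $\Gamma_i^2\ge -2\eps k_i-K_X\Gamma_i$. Hence
\[
K_X\Gamma_i\ge k_i\left(\frac{d+2\eps}{n_i+1}-2\eps\right).
\]
Multiplying by $n_i$ and summing, we get
\[
K_XH\ge s(d+2\eps)-16\eps,\qquad\text{where } s=\sum k_i\frac{n_i}{n_i+1}.
\]
Here $s$ is the sum of $n/(n+1)$ over the parts $n$ of a partition of $8$, in which $n_i$ is repeated $k_i$ times. With three or more parts, $s\ge 3/2$. With two parts, $s$ is one of $11/8$, $32/21$, $19/12$ and $8/5$. So if there is more than one part, then $s\ge 11/8$, and \eqref{EUPPER} yields $3d\le 250\eps$. This is impossible for an integer $d>83\eps$.
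\end{proof}

\section{Outline of Our Proof}\label{SECOUTLINE}

When $H=8\Gamma$, inequality \eqref{EUPPER} bounds $K_X\Gamma$ from above by about $d/8$. We will bound it from below by about $d/5$.

Let $m$ be the least pole order of a nonconstant function on $F$ that is regular away from $\Gamma$; then $m\le 5$. The lower bound follows from Riemann--Roch on $C$, provided that the restriction map
\[
f_*\CO_X(m\Gamma)\longrightarrow \CO_\Gamma(m\Gamma)
\]
is surjective at {\em every} point of $C\cong\Gamma$. This reduction is the one made in \cite[\S 2.3]{BCG}, following \cite{S}. The difficulty is the surjectivity: we must show that the pole order $m$ does not drop on any special fiber, however singular.

Our tool is the differential $\omega$ on $F$ with a zero of order $8$ at $\Gamma$. If $h$ is regular away from $\Gamma$, then $h\omega$ has residue zero. We expand this identity in a local parameter $t$ on $C$ and use it twice.
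\begin{itemize}
\item Modulo $t$, it says that $9$ is not a sum of pole orders on the special fiber. This leaves very few possibilities for these orders.
\item If the least pole order dropped at $t=0$, then a power of a suitable function $x$ would violate the identity, at the first order in $t$ at which $x$ has a higher pole.
\end{itemize}

The constancy of $m$ was known in other settings, by other methods. For smooth fibers it follows from the results of Kontsevich--Zorich \cite{KZ} and Bullock \cite{Bu} on subcanonical points. For the stable families over Teichm\"uller curves it was proved by Yu--Zuo \cite[\S 3.1]{YZ}, building on Chen--M\"oller \cite{CM}.

\section{Pole Orders along the Section}\label{SECPOLES}

\subsection{A Rank Two Bundle on $C$}

For canonically fibered surfaces with nonhyperelliptic general fiber, the next statement is equivalent to \cite[Corollary 2.2]{BCG}.

\begin{thm}\label{THMPOLES}
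Let $f:X\to C$ be a morphism with connected fibers from a smooth projective surface onto a smooth curve, with general fiber of genus $5$. Let $\Gamma$ be a section such that $K_X-8\Gamma$ is linearly equivalent to a vertical divisor. Then, for some $m\in\{2,4,5\}$, there is an exact sequence
\begin{equation}\label{ESEQ}
0\longrightarrow \CO_C\longrightarrow f_*\CO_X(m\Gamma)\longrightarrow \CO_\Gamma(m\Gamma)\longrightarrow 0
\end{equation}
of sheaves on $C\cong\Gamma$.
\end{thm}

Fix $p\in C$, let $t$ be a uniformizer of $A=\CO_{C,p}$, and let $q$ be the point where $\Gamma$ meets the fiber $X_p$. Since $\Gamma X_p=1$, exactly one component $B$ of $X_p$ meets $\Gamma$, and it has multiplicity one. Moreover, $t$ and a local equation $u$ of $\Gamma$ are local coordinates on $X$ at $q$.

Consider the stalk
\[
W=\big(f_*\CO_X(8\Gamma)\big)_p.
\]
It consists of the rational functions whose polar divisor near $X_p$ is at most $8\Gamma$. It is a free $A$-module of rank $5$, because $8\Gamma$ is canonical on the generic fiber. As $\CO_{X,q}/(u)\cong A$, every $h\in W$ has a Laurent expansion
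\[
h=\sum_{j\le 8}c_j(h)\,u^{-j},\qquad c_j(h)\in A.
\]
The {\em pole order} of a nonzero Laurent series is the largest $j$ for which $u^{-j}$ occurs in it. A bar will denote reduction modulo $t$. Thus $\ol h$ is the expansion at $q$ of the restriction $h|_B$.

\subsection{A Lemma on the Special Fiber}

The first half of the following proof is a version of \cite[Lemmas 4.3 and 4.4]{C}.

\begin{lem}\label{LEMFIBER}
Let $S$ be the set of pole orders of the nonzero series $\ol h$ with $h\in W$. Then $S$ is a five-element subset of $\{0,1,\dots,8\}$ containing $0$, and the map
\begin{equation}\label{EISO}
W\longrightarrow A^S,\qquad h\longmapsto \big(c_j(h)\big)_{j\in S}
\end{equation}
is an isomorphism.
\end{lem}

\begin{proof}
Suppose that $0\ne h\in W$ and $\ol h=0$. Then $h/t$ has no pole along $B$. So near $X_p$ we can write
\[
\divi(h/t)+8\Gamma=G-E,
\]
where $G$ and $E$ are effective without common components, and $E$ is supported on the components of $X_p$ other than $B$. Since $\Gamma E=0$, we find $E^2=GE\ge0$. By Zariski's lemma \cite[III.8.2]{BHPV}, the intersection form is negative definite on any proper subset of the components of a connected fiber. Hence $E=0$, that is, $h\in tW$.

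The series $\ol h$ therefore form a vector space isomorphic to $W/tW$. It has dimension $5$, so exactly five pole orders occur in it. None is negative, since a regular function on the complete curve $B$ is constant, and $0$ occurs since $1\in W$.

By the definition of $S$, the map \eqref{EISO} is injective modulo $t$. Both sides are free of rank $5$, so its determinant is a unit of $A$.
\end{proof}

\subsection{Residues}

Choose a rational $2$-form on $X$ whose divisor is $8\Gamma$ plus a vertical divisor. After multiplication by a power of $t$, it equals $vu^8\,du\wedge dt$ with $v$ a unit of $\CO_{X,q}$. By adjunction,
\[
\omega=vu^8\,du
\]
is a regular differential on the generic fiber. If $h$ is a product of elements of $W$, then the only possible pole of $h\omega$ on the generic fiber is at $\Gamma$. So the residue theorem gives
\begin{equation}\label{ERES}
\boxed{\Res(h\omega)=0\quad\text{in }A,}
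\end{equation}
where $\Res$ denotes the coefficient of $u^{-1}du$.

\begin{lem}\label{LEMNINE}
Let $m$ be the least positive element of $S$. Then $m\in\{2,4,5\}$. If $m<j\le 8$ and $j\notin S$, then $j+rm=9$ for some integer $r\ge1$.
\end{lem}

\begin{proof}
The number $9$ is not a sum of elements of $S$, even with repetitions. Otherwise there would be a product $h$ of elements of $W$ with $\ol h$ of pole order $9$. Then $\ol h\,\ol\omega$ would have a simple pole, contrary to \eqref{ERES}.

It follows that $m$ does not divide $9$, and that $S$ contains at most one number from each of the pairs $\{0,9\},\{1,8\},\dots,\{4,5\}$. Having five elements, it contains exactly one from each. Thus $m\in\{2,4,5\}$.

For $j$ as in the statement, $n=9-j$ is then a positive element of $S$, so $m\le n$ and $m+n\le 8$. Hence either $m=n=4$ or $m=2$. In the second case $n$ is even, for otherwise $9=n+2+\dots+2$. In both cases $m$ divides $n$.
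\end{proof}

\subsection{Proof of Theorem \ref{THMPOLES}}

Let $m$ be as in Lemma \ref{LEMNINE}. By Lemma \ref{LEMFIBER}, there is $x\in W$ with
\[
c_m(x)=1\quad\text{and}\quad c_j(x)=0\ \text{ for all } j\in S\setminus\{m\}.
\]
The pole order of $\ol x$ belongs to $S$, so it equals $m$. We claim that $x$ itself has pole order $m$.

Suppose not. The coefficients $c_j(x)$ with $j>m$ are divisible by $t$ and are not all zero. Let $t^\ell$, with $\ell\ge 1$, be the largest power of $t$ dividing all of them, and write
\[
x=y+t^\ell z,\qquad y=\sum_{j\le m}c_j(x)\,u^{-j}.
\]
Then $\ol z\neq0$, and its pole order $j$ satisfies $m<j\le 8$ and $j\notin S$. By Lemma \ref{LEMNINE}, $j+rm=9$ for some $r\ge1$. Now
\[
x^{r+1}\equiv y^{r+1}+(r+1)\,t^\ell y^rz \pmod{t^{\ell+1}}.
\]
The series $y^{r+1}\omega$ has no pole, because $(r+1)m<j+rm=9$. On the other hand, $\ol y^{\,r}\,\ol z\,\ol\omega$ has a simple pole, and hence a nonzero residue. Therefore
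\[
\Res(x^{r+1}\omega)\not\equiv 0\pmod{t^{\ell+1}},
\]
which contradicts \eqref{ERES} and proves the claim.

So $x$ lies in $(f_*\CO_X(m\Gamma))_p$, and it generates $\CO_\Gamma(m\Gamma)$ at $q$ because $c_m(x)=1$. If $h\in W$ has pole order less than $m$, then $h-c_0(h)$ is in the kernel of \eqref{EISO}, so $h\in A$. This shows that \eqref{ESEQ} is exact at $p$. It also identifies $m$ as the least integer for which $f_*\CO_X(m\Gamma)$ has rank $2$. Hence $m$ does not depend on $p$, and \eqref{ESEQ} is exact everywhere. \qed

\section{Numerical Computations}\label{SECNC}

We can now prove Theorem \ref{THMMAIN}. Let $f$ satisfy C1--C5, and suppose for a contradiction that $d>83\eps$. Then $H=8\Gamma$ by Theorem \ref{THMFIXED}, so Theorem \ref{THMPOLES} applies.

By \eqref{ESEQ}, the bundle $f_*\CO_X(f^*D+m\Gamma)$ has rank $2$ and degree $2d+m\Gamma^2$. Since $m\Gamma\le H+V$, its space of sections embeds in $H^0(K_X)$. From \eqref{EPG}, Riemann--Roch on $C$ and the adjunction formula $\Gamma^2=\deg K_C-K_X\Gamma$, we obtain
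\[
\begin{aligned}
d+\eps\ge h^0(f^*D+m\Gamma)&\ge 2d+m\Gamma^2-\deg K_C\\
&=2d-mK_X\Gamma+(m-1)\deg K_C.
\end{aligned}
\]
As $m\le5$ and $\deg K_C\ge-2\eps$, this gives
\begin{equation}\label{ELOWER}
\boxed{mK_X\Gamma\ge d-9\eps.}
\end{equation}
Comparison with \eqref{EUPPER} yields
\[
8(d-9\eps)\le mK_XH\le 5(d+18\eps),
\]
that is, $d\le 54\eps$. This is the desired contradiction.

Thus $0<d\le 83\eps$. Hence $C\cong\PP^1$ and $p_g(X)\le d+1\le 84$. \qed

\begin{rem}\label{REMBOUND}
The constant $84$ comes only from Theorem \ref{THMFIXED}. Whenever $H=8\Gamma$, the computation above gives $p_g(X)\le 55$. The proof in \cite{BCG} takes $H=8\Gamma$ as its starting point, and replaces \eqref{EUPPER} by a consequence of the logarithmic Miyaoka--Yau inequality, which for $C\cong\PP^1$ reads $33K_X\Gamma\le 4d+68$ \cite[\S 2.1]{BCG}. With these same two inputs, \eqref{ELOWER} gives $33(d-9)\le 5(4d+68)$, or $p_g(X)\le 50$, whether or not the fibers are hyperelliptic.
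\end{rem}

\end{document}
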